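# Zeros of polynomials in a universal function, without Diophantine approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura and Pańkowski proved that a non-monomial polynomial in a hybridly universal function, with Dirichlet series as coefficients, has $\gg T$ zeros up to height $T$ in every substrip of $1/2<\Re s<1$. Their proof uses simultaneous Diophantine approximation to make the coefficients recur. We show that recurrence is unnecessary: after a rescaling the coefficients become constants, and Hurwitz's theorem gives the result directly from ordinary universality. We also give a short proof of their matching upper bound.

## 1. The theorems

Write $s=\sigma+it$ and $D=\{1/2<\sigma<1\}$. Let $\mathcal D$ be the ring of functions
$$\sum_k d_ke^{-\lambda_ks}\qquad(d_k\in\mathbb C,\ \lambda_k\in\mathbb R)$$
given by series that converge absolutely for $\sigma>1/2$. Throughout,
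$$P_s(X)=\sum_{j=0}^m a_j(s)X^j\in\mathcal D[X],\qquad F(s)=P_s(L(s)).$$

The *lower density* of a measurable set $E\subset(0,\infty)$ is $\liminf_{T\to\infty}T^{-1}\operatorname{meas}(E\cap(0,T])$.

A meromorphic function $L$ on $D$ is *universal* if the set
$$\Big\{\tau>0:\ \sup_{s\in K}|L(s+i\tau)-f(s)|<\varepsilon\Big\}$$
has positive lower density whenever $\varepsilon>0$, $K\subset D$ is compact with connected complement, and $f$ is continuous and zero-free on $K$ and holomorphic in its interior. It is *strongly universal* if this also holds for $f$ with zeros. The basic example of a universal function is $\zeta$ (Voronin; see [8]).

*Hybrid* (strong) universality demands in addition that $\tau\alpha_1,\dots,\tau\alpha_k$ lie close to prescribed values modulo $1$, for any given $\mathbb Q$-linearly independent reals $\alpha_1,\dots,\alpha_k$. It trivially implies (strong) universality. So the following contains Main Theorem 1 of Nakamura and Pańkowski [7].

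**Theorem 1.** *Suppose that either*

- *(a) $L$ is universal and at least two of the $a_j$ are not identically zero, or*
- *(b) $L$ is strongly universal and $\deg P_s\ge1$.*

*Let $1/2<\sigma_1<\sigma_2<1$, and let $N(T)$ be the number of distinct zeros of $F$ with $\sigma_1<\sigma<\sigma_2$ and $0<t<T$. Then $\liminf_{T\to\infty}N(T)/T>0$.*

The next statement is Main Theorem 2 of [7], with its conventions made explicit.

**Theorem 2.** *Let $L$ be meromorphic in $\sigma>1/2$ with finitely many poles, and given by an absolutely convergent Dirichlet series for large $\sigma$. Suppose that $L$ has finite order, meaning at most polynomial growth as $t\to\infty$, uniformly in each closed strip of finite width. Suppose also that*
$$\int_0^T|L(\sigma+it)|^2\,dt\ll_\sigma T\qquad(1/2<\sigma<1,\ T\to\infty),$$
*and that*

$(*)$ *$F\not\equiv0$, and the Dirichlet series of $F$ has a least exponent.*

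*Then for each $\sigma_0>1/2$, the function $F$ has $O(T)$ zeros, counted with multiplicity, with $\sigma>\sigma_0$ and $0<t<T$.*

Condition $(*)$ is tacit in [7], where the proof takes the minimum of the exponents. Under the usual convention that the exponents of a Dirichlet series tend to $+\infty$, it says only that $F\not\equiv0$. Without it the statement is false (Remark 3).

## 2. Earlier proofs and what is new

For constant coefficients, the existence of infinitely many zeros is due to Kačinskaitė, Steuding, Šiaučiūnas and Šleževičienė [3].

The only proof of the general lower bound that I know is that of [7]. It rests on an approximation theorem from [6], and a detailed version is in [5, §2]. It has four steps:

1. Truncate the series $a_j$, choose a rational basis for the remaining exponents, and clear denominators.
2. Apply hybrid universality to this basis, to obtain $a_j(s+i\tau)\approx a_j(s)$ and $L(s+i\tau)\approx f(s)$ simultaneously.
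3. Construct a target $f$, adapted to $P_s$, for which $P_s(f(s))$ has an isolated zero.
4. Apply Rouché's theorem.

Andersson [1] later showed, using the theorems of Kronecker and Mergelyan, that universality implies hybrid universality. The *statement* of Theorem 1 is therefore known.

Recently Matsumoto, Onozuka and Wakabayashi [4, §3] treated the special case $\zeta(s)^2-\zeta(2s)$ without hybrid universality. They approximate a steep affine function by shifts of $\log\zeta$, and use the fact that the root $\zeta(2s)^{1/2}$ has a bounded holomorphic logarithm. For general $P_s$ the roots can vanish, branch or tend to infinity, so no such logarithm need exist.

**The contribution of this note is a simpler proof of the general theorem.** It has no counterpart of steps 1–3. It uses no Kronecker theorem, rational basis, recurrence of coefficients or hybrid universality. The targets are simply $e^{n(s-\sigma_*)}$ for $n=1,2,\dots$, whatever the polynomial. At scale $1/n$ such a target looks like $e^z$ and the coefficients look constant, and it does not matter which constants they are.

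For the upper bound, [7] uses Littlewood's lemma, a convexity inequality for $\int\log|F|$, and a separate estimate of $\arg F$ by Jensen's formula. We use Jensen's formula directly, together with one Cauchy integral, and never introduce $\arg F$.

**Credit for ideas.** Steep targets appear in [4], and a vertical enlargement of the compact set appears in [1]. Rescaling to an entire limit is familiar from Zalcman's lemma [9], although that lemma is not used. The lemma in §3 comes from the classical mean-value formula for a Dirichlet coefficient. Counting zeros in a chain of discs is in the spirit of Bohr and Landau [2], and the Gaussian factor in Cauchy's formula is a standard device.

Besides Cauchy's formula, we need two textbook facts.

- **Hurwitz's theorem.** A locally uniform limit of zero-free holomorphic functions on a domain is zero-free or identically zero.
- **Jensen's bound.** Let $g$ be holomorphic on $|s-s_0|\le R$, with $|g|\le M$ there and $g(s_0)\ne0$. For $0<r<R$, it has at most $\log(M/|g(s_0)|)/\log(R/r)$ zeros in $|s-s_0|\le r$, counted with multiplicity.

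## 3. Proof of Theorem 1

Each $a\in\mathcal D$ is bounded on every strip $1/2<\alpha\le\sigma\le\beta$, because $e^{-\lambda\sigma}\le e^{-\lambda\alpha}+e^{-\lambda\beta}$. By Cauchy's estimate, so is $a'$. We need only one other property of Dirichlet series.

**Lemma.** *Let $a\in\mathcal D$, $a\not\equiv0$, and $\sigma_*>1/2$. There are $h,\delta>0$ such that every segment of length $h$ on the line $\sigma=\sigma_*$ contains a point where $|a|\ge\delta$.*

*Proof.* Write $a(\sigma_*+it)=\sum_k b_ke^{-i\lambda_kt}$ with distinct $\lambda_k$, $\sum|b_k|<\infty$ and $b_1\neq0$. For any interval $I$ of length $h$, termwise integration gives
$$\left|\frac1h\int_I a(\sigma_*+it)e^{i\lambda_1t}\,dt-b_1\right|\le\sum_{k\ge2}|b_k|\min\Big(1,\frac{2}{h|\lambda_k-\lambda_1|}\Big).$$
The right side does not depend on $I$, and tends to $0$ as $h\to\infty$ by dominated convergence. Choose $h$ so that it is at most $\delta=|b_1|/2$. ∎

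*Proof of Theorem 1(a).* Choose $p\ne q$ with $a_p,a_q\not\equiv0$. Put $\sigma_*=(\sigma_1+\sigma_2)/2$ and $r=(\sigma_2-\sigma_1)/4$. Take $h,\delta$ from the lemma for $a=a_pa_q$, and let
$$K=\{|\sigma-\sigma_*|\le r,\ 0\le t\le H\},\qquad H=h+2r.$$

Suppose that $\liminf N(T)/T=0$. Let $E$ be the set of $\tau>0$ for which $K+i\tau$ contains a zero of $F$. Each zero accounts for an interval of $\tau$ of length at most $H$, so
$$\operatorname{meas}(E\cap(0,T])\le HN(T)+H.$$
Thus $E$ has lower density $0$ and contains no set of positive lower density. By universality, for each $n\ge1$ there is therefore a positive $\tau_n\notin E$ with
$$|L(s+i\tau_n)-e^{n(s-\sigma_*)}|<1/n\qquad(s\in K).\tag{1}$$

By the lemma, there is a point $s_n=\sigma_*+i(\tau_n+t_n)$ with $r\le t_n\le r+h$ and $|a_p(s_n)a_q(s_n)|\ge\delta$. For $|z|<nr$ the point $s_n+z/n$ lies in $K+i\tau_n$. Hence
$$F_n(z)=F(s_n+z/n)$$
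is holomorphic and zero-free in $|z|<nr$. In that disc, (1) and the boundedness of $a_j'$ give
$$L(s_n+z/n)=e^{int_n}e^z+O(1/n),\qquad a_j(s_n+z/n)=a_j(s_n)+O(|z|/n).$$

Pass to a subsequence along which the bounded sequences $e^{int_n}$ and $a_j(s_n)$ converge, say to $\omega$ and $c_j$. Then, uniformly on compact subsets of $\mathbb C$,
$$F_n(z)\longrightarrow Q(\omega e^z),\qquad\text{where } Q(X)=\sum_{j=0}^m c_jX^j.\tag{2}$$

Since $|c_pc_q|\ge\delta$, the polynomial $Q$ has at least two nonzero terms, and so it has a nonzero root. Since $|\omega|=1$, the function $\omega e^z$ takes every nonzero value. Hence $Q(\omega e^z)$ has a zero but is not identically zero. This contradicts Hurwitz's theorem. ∎

*Proof of Theorem 1(b).* By (a), only the case $F=a_mL^m$ with $m\ge1$ and $a_m\not\equiv0$ remains. Since $L$ is strongly universal, $L-1$ is universal. Apply (a) to $L-1$ and the polynomial $a_m(s)(X+1)^m$. ∎

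## 4. Proof of Theorem 2

Fix $\alpha$ with $1/2<\alpha<\min(\sigma_0,1)$. By $(*)$ and dominated convergence, there are $\lambda\in\mathbb R$ and $c\ne0$ such that $e^{\lambda s}F(s)\to c$ as $\sigma\to\infty$, uniformly in $t$. So we can fix $B>\sigma_0$ large enough that:

- $F$ has no zeros in $\sigma\ge B$;
- $|F(B+it)|\gg1$ and $L(B+it)\ll1$ for all $t$;
- $r:=\sqrt{(B-\sigma_0)^2+1}<B-\alpha$.

Fix $R$ with $r<R<B-\alpha$, a height $t_0>0$ above all poles of $L$, and an integer $k_0>t_0+R$. For integers $k\ge k_0$, let $\Delta_k$ be the closed disc with centre $B+ik$ and radius $R$, and put $M_k=\max_{\Delta_k}|L|$. Implied constants below do not depend on $k$ or $T$.

The zeros of $F$ with $\sigma>\sigma_0$ and $k\le t<k+1$ lie within distance $r$ of $B+ik$. Also $F\ll(1+M_k)^m$ on $\Delta_k$. By Jensen's bound, their number is
$$\ll 1+\log(1+M_k)\le1+M_k.$$
The zeros with $\sigma>\sigma_0$ and $0<t<k_0$ lie in a compact subset of $\sigma>1/2$, so there are finitely many. It therefore suffices to prove
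$$\sum_{k_0\le k\le T}M_k\ll T.\tag{3}$$

Let $T$ be large, and let $\Gamma$ be the boundary of the rectangle $\alpha\le\sigma\le2B$, $t_0\le t\le2T$. The discs $\Delta_k$ with $k_0\le k\le T$ lie inside $\Gamma$, at distance $\gg1$ from it. For $s\in\Delta_k$, Cauchy's formula gives
$$L(s)=\frac1{2\pi i}\int_\Gamma L(w)\frac{e^{(w-s)^2}}{w-s}\,dw .$$
Here $|e^{(w-s)^2}|\ll e^{-(\Im w-t)^2}\ll e^{-|\Im w-k|}$, because $|t-k|\le R$. Taking the maximum over $s\in\Delta_k$ and summing over $k$, we get
$$\sum_{k_0\le k\le T}M_k\ll\int_\Gamma|L(w)|\sum_{k_0\le k\le T}e^{-|\Im w-k|}\,|dw|.$$

The inner sum is $O(1)$ everywhere, and $O(e^{-T})$ on the top side. The left side contributes $O(T)$, by $|L|\le1+|L|^2$ and the mean-square hypothesis at $\sigma=\alpha$. The right side contributes $O(T)$, since $L$ is bounded far to the right. The fixed bottom side contributes $O(1)$, and so does the top side, because $L$ has finite order. This proves (3). ∎

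## 5. Remarks

**1. The exact order.** Under the hypotheses of Theorem 1 we always have $F\not\equiv0$. Indeed, the derivation of the nonzero limit (2) does not use $\tau_n\notin E$. So if $L$ also satisfies the hypotheses on $L$ in Theorem 2, and all exponent sequences tend to $+\infty$, then $N(T)\asymp T$.

**2. More general coefficients.** The proof of Theorem 1(a) uses only that the $a_j$ are bounded and holomorphic in $\sigma_1<\sigma<\sigma_2$, and that one product $a_pa_q$ with $p\neq q$ satisfies the conclusion of the lemma. For example, $\zeta(s)-s^{i}$ has $\gg T$ zeros in each such strip, since $e^{-\pi/2}\le|s^i|\le e^{\pi/2}$. The coefficient $s^i$ is not almost periodic, so the recurrence argument of [7] does not apply to it.

**3. Condition $(*)$ cannot be dropped.** Clearly $F\not\equiv0$ is needed. For the least exponent, consider
$$g(s)=\sum_{k\ge0}(-10)^{-k}\exp(-10^{-k}s).$$
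For every integer $n\ge0$,
$$(-10)^ng(10^n)\ge e^{-1}-\sum_{j\ge1}10^{-j}-\sum_{j\ge1}10^je^{-10^j}>0.$$
So $g$ changes sign infinitely often on $(1,\infty)$. Now $g(s-i)\in\mathcal D$, and $F(s)=g(s-i)\zeta(s)$ has infinitely many zeros on the half-line $t=1$, $\sigma>1$.

## References

1. J. Andersson, *Discrete universality, continuous universality and hybrid universality are equivalent*, arXiv:2310.03619.
2. H. Bohr and E. Landau, *Ein Satz über Dirichletsche Reihen mit Anwendung auf die ζ-Funktion und die L-Funktionen*, Rend. Circ. Mat. Palermo 37 (1914), 269–272.
3. R. Kačinskaitė, J. Steuding, D. Šiaučiūnas and R. Šleževičienė, *On polynomials in Dirichlet series* (2004), Theorem 2, as cited in [7].
4. K. Matsumoto, T. Onozuka and I. Wakabayashi, *On the distribution of the zeros of the Euler double zeta-function $\zeta_2(s,s)$*, arXiv:2609.33324.
5. T. Nakamura, *Zeros of polynomials of derivatives of zeta functions*, arXiv:1605.02940.
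6. T. Nakamura and Ł. Pańkowski, *Applications of hybrid universality to multivariable zeta-functions*, J. Number Theory 131 (2011), 2151–2161.
7. T. Nakamura and Ł. Pańkowski, *On complex zeros off the critical line for non-monomial polynomial of zeta-functions*, Math. Z. 284 (2016), 23–39; arXiv:1212.5890.
8. J. Steuding, *Value-Distribution of L-Functions*, Lecture Notes in Math. 1877, Springer, 2007.
9. L. Zalcman, *A heuristic principle in complex function theory*, Amer. Math. Monthly 82 (1975), 813–817.
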